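\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The optimal density of $2$-identifying codes in the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is a $2$-identifying code if the balls of radius $2$ meet $C$ in nonempty and pairwise different sets. In the square grid, Honkala and Lobstein (2002) constructed such a code with density $5/29$, and Junnila (2013) proved, with the help of a computer, that the density is always at least $6/35$. We close this gap: every $2$-identifying code in the square grid has density at least $5/29$. We also show that, up to the symmetries of the grid, exactly one doubly periodic code attains the bound. The proofs use no computer search.
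\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with distance $d$, and let $r$ be a positive integer. The \emph{ball} $B_r(u)$ consists of the vertices $x$ with $d(u,x)\le r$. A \emph{code} is a set $C$ of vertices, and its members are \emph{codewords}. The \emph{$I$-set} of a vertex $u$ is $I_r(u)=B_r(u)\cap C$. The following notion was introduced by Karpovsky, Chakrabarty and Levitin \cite{kcl}.

\begin{definition}
A code is \emph{$r$-identifying} if the sets $I_r(u)$ are nonempty and pairwise different.
\end{definition}

The \emph{square grid} $G_S$ has vertex set $\Z^2$, and its distance is the $\ell_1$-distance. With $Q_n=\{-n,\dots,n\}^2$, the \emph{density} of a code in $G_S$ is
\[
D(C)=\limsup_{n\to\infty}\frac{|C\cap Q_n|}{|Q_n|}.
\]
A code is \emph{doubly periodic} if it is invariant under two linearly independent translations.

For $r=1$, the least density of an $r$-identifying code in $G_S$ is $7/20$; the construction is due to Cohen \emph{et al.}\ \cite{cohen} and the lower bound to Ben-Haim and Litsyn \cite{bhl}. For general $r$, Charon \emph{et al.}\ \cite{chhl} proved $D(C)\ge 3/(8r+4)$, and constructions are given in \cite{hl,chl}.

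For $r=2$, Honkala and Lobstein \cite{hl} found a periodic code with density $5/29\approx0.17241$. The general lower bound $3/20$ was raised to $6/37$ by Martin and Stanton \cite{ms}, and then to $6/35\approx0.17143$ by Junnila \cite{j}, whose proof includes an exhaustive computer search. Salo and T\"orm\"a \cite{st} searched automatically for a sparser code and found none. The survey \cite{hjl} lists $6/35$ and $5/29$ as the best bounds, and we know of no later improvement.

In this paper we prove that the least density is exactly $5/29$ (Theorem~\ref{main}). We further prove that every doubly periodic $2$-identifying code with this density is the image of
\[
C^*=\{(x,y)\in\Z^2 \mid x+12y\equiv 0,\pm4 \text{ or } \pm10 \pmod{29}\}
\]
under an automorphism of $G_S$ (Theorem~\ref{unique}). In particular, $C^*$ is a copy of the code of \cite{hl}.

We use Slater's notion of share \cite{slater} together with a shifting scheme, as in \cite{jl,j}. The idea that a codeword lying very near another one can absorb share comes from \cite{j}, and our Rules~4 and 5 are adapted from Rules~9 and 8 there. The attention paid to $I$-sets of size two goes back to \cite{ms}. The main difference from \cite{j} is that most of the share is moved along the $I$-sets of size two, in amounts determined by the types of the two codewords. This makes it possible to treat all cases by hand, and no result of \cite{j} is needed. Section~\ref{secshare} sets up the share estimates, Section~\ref{secbound} proves the lower bound, and Section~\ref{secunique} treats equality.

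\section{Estimating shares}\label{secshare}

From now on, $C$ is a $2$-identifying code in $G_S$, and we write $B(u)=B_2(u)$ and $I(u)=I_2(u)$. A codeword \emph{covers} the vertices of its ball, and it \emph{separates} two vertices if it covers exactly one of them. The \emph{share} of a codeword $c$ is
\[
s(c)=\sum_{u\in B(c)}\frac1{|I(u)|}.
\]
Each vertex contributes $1$ to the sum of all shares, so our goal is to show that the average share is at most $29/5$. It is convenient to rescale. The \emph{charge} of $c$ is
\begin{equation}\label{charge}
v(c)=120\,(s(c)-5)=-80+\sum_{u\in B(c)}\omega(u),\qquad\text{where }\ \omega(u)=\frac{120}{|I(u)|}-40 .
\end{equation}
Share $29/5$ corresponds to charge $96$.

We call the $13$ vertices of $B(c)$ the \emph{points} of $c$. A point $u$ is
\begin{itemize}
\item \emph{private} if $I(u)=\{c\}$; then $\omega(u)=80$;
\item \emph{single} if $I(u)=\{c,x\}$ with $x\ne c$; then $\omega(u)=20$, and $x$ is the \emph{partner} of $u$;
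\item \emph{multiple} if $|I(u)|\ge3$; then $\omega(u)\le0$;
\item \emph{heavy} if $|I(u)|\ge4$; then $\omega(u)\le-10$.
\end{itemize}

The codeword under study is always placed at the origin, and we freely apply the eight symmetries of the grid that fix it. Its points are named as follows, so that $O=(0,0)$, $E=(1,0)$, $NE=(1,1)$ and $EE=(2,0)$:
\[
\begin{array}{ccccc}
&&NN&&\\
&NW&N&NE&\\
WW&W&O&E&EE\\
&SW&S&SE&\\
&&SS&&
\end{array}
\]
The points $E,N,W,S$ are \emph{inner}, the points $NE,NW,SW,SE$ are \emph{diagonal}, and $EE,NN,WW,SS$ are the \emph{tips} of $c$. Up to symmetry, the following table gives the points covered by another codeword. It is used throughout without comment.
\[
\begin{array}{c|l||c|l}
(1,0)&O,E,N,W,S,NE,SE,EE&(3,0)&E,EE\\
(1,1)&O,E,N,NE,NW,SE,EE,NN&(2,2)&NE,EE,NN\\
(2,0)&O,E,NE,SE,EE&(3,1)&NE,EE\\
(2,1)&E,N,NE,EE&(4,0)&EE
\end{array}
\]
Thus, among the vertices at distance at least $3$ from $c$,
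\begin{align*}
E&\text{ is covered by }(3,0),\ (2,\pm1),\ (1,\pm2),\\
NE&\text{ is covered by }(2,1),\ (1,2),\ (3,1),\ (2,2),\ (1,3),\\
EE&\text{ is covered by }(3,0),\ (4,0),\ (2,\pm1),\ (3,\pm1),\ (2,\pm2).
\end{align*}
The codewords among $(\pm2,\pm1)$ and $(\pm1,\pm2)$ are the \emph{knights} of $c$. Each of the four quadrants contains at most two knights.

Two different codewords are \emph{close} if their distance is at most $2$, and they \emph{touch} if their Euclidean distance is $1$ or $\sqrt2$. Each codeword has exactly one of the following four types. It is
\begin{itemize}
\item \emph{isolated} if no codeword is close to it;
\item \emph{tight} if it touches a codeword;
\item a \emph{leaf} if it is not tight and exactly one codeword is close to it;
\item a \emph{hub} if it is not tight and at least two codewords are close to it.
\end{itemize}
The codewords close to a leaf or a hub lie in $\{(\pm2,0),(0,\pm2)\}$. An isolated codeword with a knight in every quadrant is called \emph{surrounded}.

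Parts (i) and (ii) of the next lemma are the observation behind \cite[Lemma~2.1]{j}. We usually apply them silently.

\begin{lemma}\label{basic}
Let $c=(0,0)$ be a codeword.
\begin{enumerate}
\item[(i)] At most one point is private. Of the points covered by a codeword $x\neq c$, at most one is single and the others are multiple.
\item[(ii)] If $j$ points are covered by the same two codewords other than $c$, then at least $j-1$ of them are heavy.
\item[(iii)] Suppose that $NW$ is not private. Then one of $NN$, $NW$, $WW$ is multiple. If $NN$ is not multiple, then some codeword covers $NW$ but not $NN$.
\item[(iv)] Two close codewords are not both leaves.
\item[(v)] Suppose that $c$ is isolated, $(3,0)\in C$, and $NE$ is single with partner $(1,3)$. Then $(3,0)$ is not isolated or $(1,3)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i), (ii) and (iv) hold because different vertices have different $I$-sets. Every codeword covering $NW$ also covers $NN$ or $WW$, which gives the first claim of (iii). If the second claim failed, then $I(NW)\subseteq I(NN)$ and $|I(NW)|\ge2\ge|I(NN)|$, so the two $I$-sets would coincide.

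For (v), let $(3,0)$ be isolated. It covers $(2,1)$ and is its own private point, so another codeword covers $(2,1)$. This codeword does not cover $NE$, and hence it is one of $(2,-1)$, $(4,1)$, $(3,2)$, $(2,3)$. The first three are within distance $2$ of $(3,0)$. Therefore $(2,3)\in C$, and this codeword touches $(1,3)$.
\end{proof}

\begin{example}\label{excode}
Consider $C^*$, which has density $5/29$. It is invariant under the lattice $\Lambda$ generated by $(5,2)$ and $(-2,5)$, and under the rotation by $\pi/2$. So each codeword is equivalent to $(0,0)$ or to $(1,2)$. Relative to these two, the other codewords within distance $4$ are, respectively,
\begin{gather*}
(2,-1),\ (1,2),\ (-2,1),\ (-1,-2),\ (\pm4,0),\ (0,\pm4);\\
(2,1),\ (-1,2),\ (-1,-2),\ (1,3),\ (-3,-1),\ (1,-3),\ (4,0).
\end{gather*}
In both cases the $13$ points have different $I$-sets, $O$ is private, and no point is heavy. There are four single points in the first case and five in the second. The charges are therefore $80$ and $100$, and the shares are $17/3$ and $35/6$. Since $17/3+4\cdot35/6=29$, all $29$ cosets of $\Lambda$ are covered. Hence $C^*$ is $2$-identifying.
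\end{example}

\section{The proof of the lower bound}\label{secbound}

We redistribute the charges so that no codeword is left with more than $96$. The rules are given in Section~\ref{secrules}. Section~\ref{secmain} states five lemmas and derives the main theorem from them, and Section~\ref{secproofs} proves the lemmas.

\subsection{The rules of the shifting scheme}\label{secrules}

Let $c$ be a codeword that is not tight, and let $u$ be a single point of $c$ with partner $x$. For each such pair $c,u$ we use the first applicable rule among the following three, if there is one.
\begin{description}
\item[Rule 1.] If $x$ is tight and $u$ is not a tip of $c$, then $c$ sends $12$ to $x$.
\item[Rule 2.] If $c$ is isolated and $x$ is not, then $c$ sends $4$ to $x$ if $x$ is a leaf, and $6$ otherwise.
\item[Rule 3.] If $c$ is a leaf and $u=c$, then $c$ sends $10$ to $x$.
\end{description}
The remaining rules are stated for $c=(0,0)$ and apply in all rotated and reflected positions. Each is used at most once for a given sender and receiver.
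\begin{description}
\item[Rule 4.] If $c$ is a leaf, $(2,0),(1,\pm2)\in C$ and $(2,\pm1),(2,\pm2)\notin C$, then $c$ sends $24$ to $(2,0)$.
\item[Rule 5.] If $c$ is isolated, $E$ is single, and $(3,0)$, $(2,2)$, $(2,-2)$ are codewords none of which is tight, then $c$ sends $8$ to $(3,0)$.
\item[Rule 6.] If $c$ is surrounded, then it receives $4$ from each of its isolated knights.
\item[Rule 7.] If $c$ is isolated, its knights are exactly $(2,1)$, $(1,-2)$, $(-2,-1)$, and both $(2,1)$ and $(0,3)$ are isolated codewords, then $c$ receives $4$ from $(2,1)$.
\end{description}
Let $v_1(c)$ be the charge of $c$ after Rules 1--3, and let $\bar v(c)$ be its charge after all the rules.

\begin{example}
In $C^*$ only Rule~6 applies. The codewords with charge $80$ are surrounded, and each codeword with charge $100$ is a knight of exactly one of them. All final charges equal $96$.
\end{example}

The \emph{value} of a point $u$ of $c$ is $\omega(u)$, plus what $c$ receives and minus what $c$ sends on account of $u$ under Rules 1--3. The value of a set of points is the sum of their values. By \eqref{charge}, $v_1(c)$ is the value of $B(c)$ minus $80$. Only single points are affected by Rules 1--3, and a single point $u$ with partner $x$ satisfies the following.
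\begin{itemize}
\item If $c$ is tight, the value of $u$ is at most $32$. It is at most $26$ if $u$ is a tip of $x$, and it is $20$ if $x$ is tight.
\item If $c$ is not tight, $x$ is tight and $u$ is not a tip of $c$, the value is $8$.
\item If $c$ is a hub, the value is $30$ when $x$ is a leaf and $u=x$. Otherwise it is at most $26$, and at most $20$ if $x$ is not isolated.
\item If $c$ is a leaf, the value is at most $24$. It is at most $20$ if $x$ is not isolated, and at most $10$ if $u=O$.
\item If $c$ is isolated, the value is $20$ if $x$ is isolated, $16$ if $x$ is a leaf, and at most $14$ otherwise.
\end{itemize}

\subsection{The main theorem}\label{secmain}

\begin{lemma}\label{receive}
Let $c$ be a codeword.
\begin{enumerate}
\item[(a)] If $c$ receives charge by Rule~4, then $\bar v(c)\le86$.
\item[(b)] If $c$ receives charge by Rule~5, then $c$ is surrounded or $c$ is a leaf with $\bar v(c)\le48$.
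\item[(c)] If $c$ is surrounded, then $v_1(c)\le80$ and $\bar v(c)\le96$.
\item[(d)] If $c$ receives charge by Rule~7, then $\bar v(c)\le92$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{tight}
If $c$ is tight, then $v_1(c)\le96$. The inequality is strict if at least two codewords are close to $c$.
\end{lemma}

\begin{lemma}\label{hub}
If $c$ is a hub, then $v_1(c)\le92$.
\end{lemma}

\begin{lemma}\label{leaf}
If $c$ is a leaf that receives nothing by Rules 4--7, then $\bar v(c)\le96$.
\end{lemma}

\begin{lemma}\label{isolated}
If $c$ is isolated, is not surrounded, and receives nothing by Rules 4--7, then $\bar v(c)\le96$.
\end{lemma}

\begin{thm}\label{main}
Every $2$-identifying code $C$ in the square grid satisfies
\[
|C\cap Q_n|\ge\frac5{29}|Q_n|-O(n).
\]
Consequently, the least density of a $2$-identifying code in the square grid is $5/29$.
\end{thm}

\begin{proof}
The five lemmas give $\bar v(c)\le96$ for every codeword $c$. Charge moves only between codewords at distance at most $4$, and in bounded amounts, so only $O(n)$ units leave $Q_n$. All codewords covering a vertex of $Q_{n-2}$ lie in $Q_n$. Hence
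\[
|Q_{n-2}|\le\sum_{c\in C\cap Q_n}s(c)=\sum_{c\in C\cap Q_n}\Bigl(5+\frac{v(c)}{120}\Bigr)\le\frac{29}5\,|C\cap Q_n|+O(n).
\]
As $|Q_{n-2}|=|Q_n|-O(n)$, the bound follows. It is attained by the code of \cite{hl} and by Example~\ref{excode}.
\end{proof}

\subsection{The proofs of the lemmas}\label{secproofs}

In every proof, $c=(0,0)$.

\begin{proof}[Proof of Lemma~\ref{receive}]
By Lemma~\ref{basic}(iv), a receiver under Rule~4 is tight or a hub. We shall see that a receiver under Rule~5 is a leaf or is surrounded. Hence only Rules~5 and 6 can have a receiver in common.

(a) Let the sender be $(2,0)$. Then $(1,\pm2)\in C$ and $(0,\pm2),(0,\pm1)\notin C$. The vertices $c$ and $(2,0)$ must be separated, and the sender is a leaf, so one of $(-1,0)$, $(-2,0)$, $(-1,\pm1)$ is a codeword. Thus each of the sets
\[
\{O,E,NE,SE,EE\},\quad\{N,NN\},\quad\{S,SS\},\quad\{W,NW,SW,WW\}
\]
is covered by one codeword other than $c$. There is no private point, at most four points are single, and $E$ is heavy. So $v_1(c)\le4\cdot32-10-80=38$. Only $(\pm2,0)$ can send to $c$ by Rule~4, and hence $\bar v(c)\le38+48=86$.

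(b) Let the sender be $(-3,0)$. Then $WW$ is single with this partner, and $c$ and $(-1,\pm2)$ are codewords that are not tight. It follows that only $(2,0)$ can be close to $c$.

If $(2,0)\in C$, then $c$ is a leaf, and its points are all covered by the four codewords $(2,0)$, $(-1,\pm2)$, $(-3,0)$. Therefore $v_1(c)\le4\cdot24-80=16$ and $\bar v(c)\le16+4\cdot8=48$.

Otherwise $c$ is isolated. The vertices $(-2,1)$, $(-2,2)$, $(-1,3)$, $(0,3)$ are not codewords since $(-1,2)$ is not tight, and $(-3,1)\notin C$ since $WW$ is single. So $NW$ is single with partner $(-1,2)$. Then $N$ is multiple, which forces $(1,2)$ or $(2,1)$ into $C$. Symmetrically, $(1,-2)$ or $(2,-1)$ is in $C$, and $c$ is surrounded.

(c) Choose one knight in each quadrant. The chosen knights cover all inner and diagonal points, and each covers one tip. If they miss $j$ tips, then $j$ other tips are covered by two of them. There are at most $4+j$ single points: one for each chosen knight, and the $j$ missed tips.

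Suppose that $EE$ is covered by two chosen knights, that is, by $(2,\pm1)$. Then $E$ or $EE$ is heavy. These two knights are close and are not both leaves, so the single points having them as partners have total value at most $16+14=30$. Each doubly covered tip thus costs at least $10+10$, and $v_1(c)\le20(4+j)-20j=80$.

Rule~5 brings $8$ units only through a tip covered by no knight, so it brings at most $8j$ in all. Two knights in the same quadrant touch, so $c$ has at most $4-2j$ isolated knights. Hence $\bar v(c)\le80+8j+4(4-2j)=96$.

(d) In the position of Rule~7, the three knights cover all points except $O$, $NN$ and $NW$. If at most four points are single, then $v_1(c)\le80$. If five are single, then $NN$ has partner $(0,3)$, and so $NW$ has partner $(-3,1)$. This partner is tight by Lemma~\ref{basic}(v), and $v_1(c)\le88$. The knights of $c$ determine the position in which the rule applies, so $c$ receives only $4$.
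\end{proof}

\begin{proof}[Proof of Lemma~\ref{tight}]
Let $x=(1,0)$ if a codeword is adjacent to $c$, and $x=(1,1)$ otherwise; by symmetry we may assume that $x\in C$. Let $K$ be the set of the eight points covered by $x$, and let $R$ be the set of the other five points. Call a codeword other than $c$ and $x$ \emph{extra}. If an extra codeword covers $j$ points of $K$, then at least $j-1$ of these are heavy.

Let $h$ be the number of heavy points in $K$ and $k$ the number of single points in $R$. At most one point of $K$ is single, and its value is $20$. In both positions of $x$, Lemma~\ref{basic}(iii) shows that $k\le4$. So $v_1(c)\le20+4\cdot32-80=68$ if there is no private point. Assume from now on that there is one; it lies in $R$. Then
\begin{equation}\label{kh}
v_1(c)\le20+32k-10h,
\end{equation}
and we may assume that $k\ge3$. In particular, no extra codeword covers three points of $R$.

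(1) Let $x=(1,0)$, so that $R=\{NN,NW,WW,SW,SS\}$. We have $(-2,0)\notin C$ by the last remark. At least one of $NW$ and $SW$ is not private, so $R$ contains a multiple point and $k=3$. If $h\ge2$, then \eqref{kh} gives $v_1(c)\le96$.

Suppose that $h\le1$. Then no extra codeword covers three points of $K$, and one that covers two of them covers the heavy point. This excludes all extra codewords close to $c$, as well as $(2,\pm1)$ and $(1,\pm2)$. Hence $O$ is single, and $E$ must be covered by $(3,0)$. The heavy point is $E$ or $EE$, which excludes the other four knights too. As $N$, $W$, $S$ are multiple, we get $(0,3),(-3,0),(0,-3)\in C$.

The private point is now $NW$ or $SW$, say $NW$. Any extra codeword covering $SW$ makes $WW$ or $SS$ multiple. Since $k=3$, the point $SW$ is single, and its partner is $(-3,-1)$ or $(-1,-3)$. This partner is tight, so $v_1(c)\le20+2\cdot32+20-10=94$.

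For the strict inequality, let $y$ be an extra codeword close to $c$. Unless $y=(0,\pm2)$, it covers at least four points of $K$, so that $h\ge3$ and $v_1(c)\le86$. Let $y=(0,2)$, and suppose that $v_1(c)=96$. Two of $O$, $N$, $NE$ are heavy. So equality holds in \eqref{kh} with $h=2$, and the single points of $R$ have value $32$. One of them is $NN$ or $NW$, with partner $y$, and none of $WW$, $SW$, $SS$ is multiple. As $y$ is not tight, $(1,2)\notin C$.

None of $E,W,S,SE,EE$ is heavy, so no extra codeword covers two of these five points. The only possible extra codewords covering $E$, $S$ and $SE$ are then $(1,2)$, $(0,-3)$ and $(1,-3)$, respectively. Thus $E$ is the single point of $K$, and $(0,-3),(1,-3)\in C$. This makes $SS$ multiple, a contradiction.

(2) Let $x=(1,1)$, so that $R=\{W,S,WW,SW,SS\}$. We first show that $h\ge2$. Otherwise no extra codeword covers three points of $K$. The extra codewords that can then cover $O$, $NE$, $N$ or $E$ are listed below, each with the points of $K$ that it covers:
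\[
\begin{array}{c|ll}
O&(-2,0):\ O,NW&(0,-2):\ O,SE\\
NE&(3,1):\ NE,EE&(1,3):\ NE,NN\\
N&(-2,1):\ N,NW&(0,3):\ N,NN\\
E&(1,-2):\ E,SE&(3,0):\ E,EE
\end{array}
\]
Each of these pairs that actually occurs contains the only heavy point. The pairs in the first row are disjoint from those in the second, so $O$ or $NE$ is single. In the same way $N$ or $E$ is single. But $K$ contains at most one single point. So $h\ge2$, and $v_1(c)\le96$ if $k=3$.

Let $k=4$. By Lemma~\ref{basic}(iii), $SW$ is private. The partner of $W$ covers no other point of $R$, so it is $(-1,2)$. Likewise the partner of $S$ is $(2,-1)$. These two codewords cover $\{N,NW,NN\}$ and $\{E,SE,EE\}$, so $h\ge4$. Moreover, $W$ and $S$ are tips of their partners. Hence $v_1(c)\le20+2\cdot26+2\cdot32-10h\le96$.

Finally, let $y$ be an extra codeword close to $c$. Each of $(-1,-1)$, $(-2,0)$, $(0,-2)$ covers at least three points of $R$. So, up to symmetry, $y$ is $(2,0)$ or $(1,-1)$, and it covers $O,E,NE,SE,EE$. Thus $h\ge4$, and $h\ge6$ if $k=4$. In both cases $v_1(c)\le76$.
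\end{proof}

\begin{proof}[Proof of Lemma~\ref{hub}]
Up to symmetry there are two cases.

(1) Assume that $(\pm2,0)\in C$. Then $O$ is multiple. The set $\{E,NE,SE,EE\}$ contains at most one single point. Its value is at most $30$, and at most $20$ unless $(2,0)$ is a leaf. The same holds on the west side.

The remaining points form the pairs $\{N,NN\}$ and $\{S,SS\}$. If $S$ and $SS$ are both single, then the partner of $S$ is one of $(\pm2,-1)$. This partner is tight, and it creates two heavy points on the east or west side; the pair has value at most $8+26=34$. If only one of them is single, its value is at most $26$, except that it can be $30$ when $(0,-2)\in C$, and then $O$ is heavy. The same applies to $\{N,NN\}$.

Without a private point, $v_1(c)\le2\cdot30+2\cdot34-80=48$. So let $N$ or $NN$ be private. The other point of this pair has value at most $26$. The pair $\{S,SS\}$, counted together with the heavy points just mentioned, also contributes at most $26$. If neither of $(\pm2,0)$ is a leaf, then $v_1(c)\le2\cdot20+2\cdot26=92$.

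Suppose that $(2,0)$ is a leaf. Then $EE$ is single, and $NE$ and $E$ are covered by further codewords, which are not close to $(2,0)$ and do not touch $c$. For $NE$ the candidates are $(0,2)$, $(1,2)$, $(1,3)$. All three cover $NN$, so $N$ is private. For $E$ the candidates are $(1,\pm2)$, and hence $(1,-2)\in C$. The points $E$ and $SE$ can now be separated only by $(0,-2)$ or $(1,-3)$. Either one touches $(1,-2)$, makes $SE$ heavy and makes $SS$ multiple. Therefore $v_1(c)\le2\cdot30+26+8-10=84$.

(2) Assume that the codewords close to $c$ are exactly $(2,0)$ and $(0,2)$. Then $|I(O)|=3$, so $NE$ is heavy. Let
\[
A=\{E,SE,EE\},\qquad A'=\{N,NW,NN\},\qquad R=\{W,S,WW,SW,SS\}.
\]
The single points of $A\cup A'$ have total value at most $40$. This is clear if neither $(2,0)$ nor $(0,2)$ is a leaf. If $(2,0)$ is a leaf, then $NE$ is covered by $(1,2)$ or $(1,3)$. This makes $(0,2)$ tight and $NN$ multiple, so the total is at most $30+8$. The other case is symmetric.

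The single points of $R$ have value at most $26$, and there are at most four of them by Lemma~\ref{basic}(iii). Without a private point, $v_1(c)\le40-10+104-80=54$. With at most two single points in $R$, we get $v_1(c)\le82$. So assume that $R$ contains a private point and at least three single points. Then $(-2,-1),(-1,-2)\notin C$, since each of these covers four points of $R$.

If $(-1,2)\in C$, then two points of $A'$ are heavy and the third is multiple. Also $(-1,2)$ is tight, so $W$ has value at most $8$. Hence $v_1(c)\le30-20-10+8+3\cdot26=86$. We may therefore assume that $(-1,2)\notin C$ and, symmetrically, $(2,-1)\notin C$.

Now every other codeword covering $W$ covers $WW$, and every other codeword covering $S$ covers $SS$. Thus $R$ has exactly three single points: $SW$, one of $W,WW$, and one of $S,SS$. The private point is $W$ or $S$, say $W$. Then $WW$ is single, so the partner of $SW$ is $(-1,-3)$. It follows that $S$ is single, with partner $(0,-3)$ or $(1,-2)$.

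If the partner is $(0,-3)$, then $S$ and $SW$ have value $8$, and $v_1(c)\le40-10+16+26=72$. If it is $(1,-2)$, then $E$ and $SE$ are multiple and one of them is heavy. When $EE$ is not single, this gives $v_1(c)\le30-20+78=88$. When $EE$ is single, $(2,0)$ is a leaf, and so $E$ and $SE$ are separated by $(1,2)$ or $(1,-3)$. Then one of $N$, $NN$, $SS$ is heavy as well, and $v_1(c)\le40-30+78=88$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{leaf}]
Let $(2,0)$ be the codeword close to $c$. The point $O$ is single with value at most $10$, and $E,NE,SE,EE$ are multiple. The point $E$ is covered by one of $(3,0)$, $(1,\pm2)$, $(2,\pm1)$. So at least one of these four points is heavy, and at least two are heavy if one of $(2,\pm1)$ is a codeword.

The other eight points form the sets
\[
T=\{N,NN,NW\},\qquad T'=\{S,SS,SW\},\qquad\{W,WW\}.
\]
Let $\Phi$ be their total value minus $80$. Then $v_1(c)\le\Phi$, and $v_1(c)\le\Phi-10$ if one of $(2,\pm1)$ is a codeword. Hence we are done whenever
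\begin{equation}\label{goal}
\Phi\le96,\qquad\text{or}\qquad\Phi\le106\ \text{ and one of }(2,\pm1)\text{ is a codeword.}
\end{equation}

Without a private point, at most seven of the eight points are single by Lemma~\ref{basic}(iii), and $\Phi\le7\cdot24-80=88$. If at most four are single, then $\Phi\le96$. So assume that one of the eight points is private and at least five are single. A knight with negative first coordinate would make three of them multiple, so there is no such knight. We record three consequences; the last two have mirror images for $T'$.
\begin{itemize}
\item Apart from $c$, only $(-3,0)$ can cover $W$. So at most one of $W$, $WW$ is single.
\item If $N$ and $NN$ are single, then the partner of $N$ is the tight codeword $(2,1)$, and $N$ has value $8$.
\item If $NW$ is single and $NN$ is not multiple, then the partner of $NW$ is $(-3,1)$, and $WW$ is multiple. If in addition $W$ is single, then the partners of $W$ and $NW$ touch, and both points have value $8$.
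\end{itemize}

(1) Suppose that $T$ or $T'$ consists of three single points, say $T$. Then $(2,1)\in C$ and $WW$ is multiple. A triple has value at most $56$ if all its points are single, and otherwise its single points have value at most $48$. If $W$ is single, then $\Phi\le3\cdot8+24+56=104$. If $W$ is not single and $T'$ has at most two single points, then $\Phi\le56+48=104$. If $W$ is not single and $T'$ has three, then $(-3,\pm1)$ are close codewords, and $\Phi\le2(8+24+20)=104$. So \eqref{goal} holds.

In the remaining cases exactly five of the eight points are single: two in each triple, and one of $W$, $WW$.

(2) Suppose that $W$ is single. The private point lies in a triple, say $T$. If it is $NW$, then $N$ has partner $(2,1)$ and $\Phi\le8+4\cdot24=104$. If it is $N$ or $NN$, then $W$ and $NW$ have value $8$ and $\Phi\le88$. Again \eqref{goal} holds.

(3) Suppose that $WW$ is single. Then $W$ is private. The points $NN$ and $NW$ are not both single, so $N$ is single. If its partner is $(2,1)$, then $\Phi\le104$ and \eqref{goal} holds. Otherwise its partner is $(0,3)$ or $(1,2)$. Then $NN$ is multiple and $NW$ is single. The partner of $NW$ does not cover $WW$, so it is $(-1,3)$. If $(0,3)\in C$, then $N$ and $NW$ have value $8$ and $\Phi\le88$.

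The same argument applies to $T'$. So we may assume that $N$ and $S$ have partners $(1,2)$ and $(1,-2)$, and that $(-1,\pm3)\in C$. In particular $(2,\pm1)\notin C$. If $(2,2)\in C$, then $N$ has value $8$ and $NN$ is heavy, so $\Phi\le94$. The case $(2,-2)\in C$ is symmetric. Otherwise Rule~4 applies, and $\bar v(c)\le5\cdot24-24=96$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{isolated}]
Here $O$ is private, so $v_1(c)$ is the value of the other twelve points, and each of them has value at most $20$. We distinguish cases according to the quadrants that contain knights.

\medskip
(1) \emph{No quadrant contains a knight.} Then the inner points are single, with partners $(\pm3,0)$ and $(0,\pm3)$, and the tips are multiple. We divide the charge among four sides. The east side gets the values of $E$ and $EE$, the value of each diagonal single point with partner $(3,\pm1)$, and half the value of each diagonal single point with partner $(2,\pm2)$. From this we subtract what $c$ sends to $(3,0)$ by Rule~5. The other sides are defined symmetrically. It suffices to show that the four totals add up to at most $96$.

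Let $\lambda$ and $\delta$ be the numbers of codewords among $(3,\pm1)$ and among $(2,\pm2)$, respectively. The total of the east side is bounded as follows.
\begin{itemize}
\item If $\lambda=2$, it is at most $3\cdot8-10=14$.
\item If $\lambda=1$, it is at most $16$. Indeed, $E$ and one diagonal point give at most $8$ each. The other diagonal point gives at most $10$, and it contributes only when $EE$ is heavy.
\item If $\lambda=\delta=0$, it is at most $20$.
\item If $\lambda=0$ and $\delta=1$, it is at most $30$. It is at most $24$ if the codeword counted by $\delta$ is tight.
\item If $\lambda=0$ and $\delta=2$, then $EE$ is heavy, so the total before Rule~5 is at most $30$. It is at most $24$ if one of $(2,\pm2)$ is tight. Otherwise $(3,0)$ is tight or Rule~5 applies, and the total is at most $22$.
\end{itemize}
Call a side \emph{rich} if its total exceeds $24$. Suppose that the east side is rich, say with $(2,2)\in C$. Then $(2,2)$ is not tight, and $SE$ must be covered by $(1,-3)$, so the south side has $\lambda\ge1$. In this way we assign every rich side to an adjacent side with $\lambda\ge1$.

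If no two rich sides are assigned to the same side, then we are done, since $30+16\le2\cdot24$. Otherwise we may assume that the east and west sides are both assigned to the south side, which then has $\lambda=2$. Now $(\pm2,2)$ are codewords and are not tight, so the total of the north side is at most $22$. The sum is at most $30+30+14+22=96$.

\medskip
For the next two cases put $U=\{E,N,NE,EE,NN\}$. We claim the following.
\begin{quote}
$(*)$ If the north-east quadrant contains a knight and the two adjacent quadrants do not, then $(3,0)$ or $(0,3)$ is a codeword, and $U$ has value at most $28$.
\end{quote}
The first statement holds because $E$ and $N$ are separated. For the second, we may assume that $(2,1)\in C$ and that $U$ contains two single points. One of them is $NN$, and the other has partner $(2,1)$. We show that the latter has value $8$.

If $(1,2)\in C$, then $(0,3)\notin C$ and so $(3,0)\in C$. All points covered by $(2,1)$ would then be multiple. Hence $(1,2)\notin C$. If $(3,0)\in C$, then $(2,1)$ is tight and $EE$ is multiple, as required. Otherwise $(0,3)$ is the partner of $NN$, and $E$ is single. A further codeword covers $NE$ but not $NN$. It must be $(3,1)$, which touches $(2,1)$. This proves $(*)$.

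\medskip
(2) \emph{Exactly two opposite quadrants contain knights}, say north-east and south-west. Applying $(*)$ to $U$ and to $-U$, and adding $NW$ and $SE$, gives $v_1(c)\le28+28+40=96$.

\medskip
(3) \emph{Exactly one quadrant contains a knight}, say north-east. Then $W$ and $S$ are single with partners $(-3,0)$ and $(0,-3)$, and $WW$ and $SS$ are multiple. Let $\Psi$ be the value of $\{W,S,NW,SW,SE,WW,SS\}$.

Suppose that $(-3,1)\in C$. Then $W$ and $NW$ have value at most $8$. If $SW$ is single, then its partner is tight, or it is $(-2,-2)$ and $WW$ is heavy. So $\Psi\le8+8+10+40=66$, and $v_1(c)\le94$ by $(*)$. The case $(1,-3)\in C$ is symmetric.

Assume that $(-3,1),(1,-3)\notin C$. By Lemma~\ref{basic}(iii), $NN$ and $EE$ are multiple. We show that $U$ has value at most $10$. It contains at most one single point, and we may assume that there is one, with partner $(2,1)$. Then $(1,2)\notin C$. If $(2,1)$ is tight, the value is at most $8$. Otherwise $(3,0),(3,1),(2,2)\notin C$. So $(0,3)\in C$, the point $E$ is single, and $NE$ is covered by $(1,3)$. As $NW$ is covered by $(-2,2)$ or $(-1,3)$, the tip $NN$ is heavy, and the value of $U$ is at most $20-10$.

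It remains to show that $\Psi\le86$. We may assume that $W,S,NW,SW,SE$ are all single. If the partner of $SW$ is $(-3,-1)$ or $(-1,-3)$, then it touches the partner of $W$ or of $S$, and $\Psi\le76$. So let it be $(-2,-2)$. If the partner of $NW$ is $(-2,2)$, then $WW$ is heavy. If it is $(-1,3)$, then the value of $\{W,NW\}$ is at most $36$ by Lemma~\ref{basic}(v), and at most $28$ when $(0,3)\in C$. Thus $\{W,NW,WW\}$ has value at most $36$, and at most $30$ when $(0,3)\in C$. The same holds for $\{S,SE,SS\}$, with $(3,0)$ in place of $(0,3)$. By $(*)$, $\Psi\le36+30+20=86$.

\medskip
(4) \emph{Exactly two adjacent quadrants contain knights}, say north-east and south-east. Then $W$ is single with partner $(-3,0)$, and $WW$ is multiple. Let $\Psi$ be the value of $\{W,WW,NW,SW\}$. Choose one knight in each of the two quadrants. The single points among the other eight points are at most one for each chosen knight, together with those of the tips $NN$, $EE$, $SS$ that neither chosen knight covers. By Lemma~\ref{basic}(iii), $NN$ can be single only if $(-3,1)\in C$, and $SS$ only if $(-3,-1)\in C$.

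Suppose that one of $(-3,\pm1)$ is a codeword. Then $\Psi\le8+8+20=36$, so we are done unless four of the other eight points are single. In that case $NN$ and $SS$ are both single. Then $(-3,\pm1)\in C$, so $\Psi\le3\cdot8-10=14$ and $v_1(c)\le94$.

Suppose that $(-3,\pm1)\notin C$. Then $\Psi\le56$. Indeed, if $NW$ and $SW$ are both single, then either their partners are $(-2,\pm2)$ and $WW$ is heavy, or one of the partners is $(-1,\pm3)$ and Lemma~\ref{basic}(v) applies. So we are done unless three of the other eight points are single. In that case the chosen knights are $(1,\pm2)$, both are partners, and $EE$ is single.

By symmetry, the partner of $EE$ does not cover $NE$. Then $N$ and $NE$ can be separated only by $(0,3)$ or $(1,3)$. This codeword touches $(1,2)$. Together with $(1,2)$ and a codeword covering $NW$, it also makes $NN$ heavy. Hence $v_1(c)\le56+8+20+20-10=94$.

\medskip
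(5) \emph{Exactly three quadrants contain knights}, say all but south-west. Choose one knight in each of them. After a reflection in the diagonal, the chosen knights are $(2,1)$, $y\in\{(1,-2),(2,-1)\}$ and $z\in\{(-1,2),(-2,1)\}$. Besides $O$, they miss the following points:
\[
\begin{array}{c|cc}
&z=(-1,2)&z=(-2,1)\\ \hline
y=(1,-2)&SW,\ WW&SW,\ NN\\
y=(2,-1)&SW,\ WW,\ SS&SW,\ SS,\ NN
\end{array}
\]
Assume that $v_1(c)>96$. We show that then $v_1(c)\le100$ and that $c$ sends $4$ by Rule~6 or Rule~7.

If $y=(1,-2)$, there are at most five single points, so $v_1(c)\le100$. Our assumption forces exactly five, all with isolated partners.

If $y=(2,-1)$, then $E$ or $EE$ is heavy, so there must be six single points. As $SW$, $WW$, $SS$ cannot all be single, $z=(-2,1)$. The close codewords $(2,\pm1)$ are both partners and are not both leaves, so $v_1(c)\le120-10-4-6=100$. Our assumption forces the other four partners to be isolated.

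In all cases, therefore, $z$ is isolated, and the missed points are single with isolated partners.

\smallskip
(5a) Let $z=(-1,2)$, so that $y=(1,-2)$ and all three chosen knights are isolated. As $WW$ is single, the partner of $SW$ is $(-1,-3)$. If $(-3,0)$ were a codeword, it would be the partner of $WW$, and Lemma~\ref{basic}(v) would be contradicted. So $W$ is single with partner $z$, and $NW$ and $NN$ are multiple.

Since the knights are isolated, $NW$ is covered by $(-3,1)$, and $NN$ is covered by $(0,4)$ or $(1,3)$. The codeword $(-3,1)$ is the partner of $WW$ and is thus isolated. The vertices $(-2,1)$ and $(-2,2)$ are separated by one of
\[
(-2,-1),\ (-3,0),\ (-1,0),\ (-4,1),\ (0,1),\ (-4,2),\ (0,2),\ (-3,3),\ (-1,3),\ (-2,4).
\]
The first is not a codeword, as the south-west quadrant has no knight. The next eight lie within distance $2$ of one of the isolated codewords $c$, $z$, $(-3,1)$. Hence $(-2,4)\in C$. Now $z$ has a knight in each quadrant, namely $c$, $(-3,1)$, $(-2,4)$, and $(0,4)$ or $(1,3)$. So $c$ sends $4$ to $z$ by Rule~6.

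\smallskip
(5b) Let $z=(-2,1)$. As $z$ is isolated, $W$ is single with partner $z$, and $NW$ is covered by $(-1,3)$. This codeword is the partner of $NN$. Hence it is isolated, and $(1,2)\notin C$. Also, if $(-2,-2)\in C$, then it is the partner of $SW$ and is isolated.

We pass to coordinates centred at $z$ by the map $(a,b)\mapsto(a+2,1-b)$, and we now name the points of $z$. The facts just listed become the following:
\begin{itemize}
\item $c=(2,1)$ and $(1,-2)$ are isolated codewords;
\item $NE$ is single with partner $c$;
\item $(3,-1)\notin C$;
\item if $(0,3)\in C$, then it is isolated.
\end{itemize}
It follows that $SE$ is single with partner $(1,-2)$. So $S$ is multiple, and the only further codeword that can cover it is $(-2,-1)$. If $z$ has a knight in the north-west quadrant, then $z$ is surrounded and Rule~6 applies. Otherwise the knights of $z$ are exactly $(2,1)$, $(1,-2)$, $(-2,-1)$. Since $N$ is multiple, $(0,3)\in C$, and Rule~7 applies. In both cases $c$ sends $4$ to $z$.
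\end{proof}

\section{The optimal periodic code}\label{secunique}

The estimates above also determine the case of equality.

\begin{thm}\label{unique}
Every doubly periodic $2$-identifying code in the square grid with density $5/29$ is the image of $C^*$ under an automorphism of the grid.
\end{thm}

\begin{proof}
Let $C$ be such a code. Over one period the transfers cancel and the average charge is $96$. Hence $\bar v(c)=96$ for every codeword $c$.

By Lemmas~\ref{receive}, \ref{tight} and \ref{hub}, no codeword is close to two others. Two close codewords would then have the same $I$-set, so all codewords are isolated. In particular, Rules 1--4 never apply. A surrounded codeword has exactly four knights, and they cover all its tips, since no two of them are close. So Rule~5 never applies, by Lemma~\ref{receive}(b). Rule~7 never applies either, by Lemma~\ref{receive}(d).

A ball of radius $2$ is the union of four balls of radius $1$, so $|I(u)|\le4$ for all $u$. Consequently every charge $v(c)$ is a multiple of $10$.

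Let $c=(0,0)$ be a codeword that is not surrounded. It receives nothing, so $v(c)\ge100$. The proof of Lemma~\ref{isolated} shows that we are in its case (5), with $v(c)=100$ and $y=(1,-2)$. In particular, $c$ has exactly one surrounded knight. The point $S$ is single with partner $y$, so $SE$ is covered by $(3,-1)$. Then $EE$ is multiple, and so $(2,1)$ is the partner of $NE$. Hence $(1,3)\notin C$. Case (5a) would now give the close codewords $(0,4)$ and $(-2,4)$, so we are in case (5b). We have shown the following.
\begin{quote}
For every codeword $c$ that is not surrounded, there is a rotation or reflection $\sigma$ such that the knights of $c$ are $c+\sigma(2,1)$, $c+\sigma(1,-2)$ and $c+\sigma(-2,1)$, only the last of these is surrounded, and $c+\sigma(3,-1)\in C$.
\end{quote}

In particular there is a surrounded codeword $x$. Since $v(x)\le80$ and $x$ receives $16$, it sends nothing, so none of its knights is surrounded. No two of them are close. After a reflection of $C$ if necessary, they are therefore $x+\rho^i(2,-1)$ for $i=0,1,2,3$, where $\rho$ is the rotation by $\pi/2$.

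For $c=x+(2,-1)$, the map $\sigma$ fixes $(-2,1)$ and so is the identity. Thus $c'=c+(2,1)$ is not surrounded, and it has the knights $c'+(-2,-1)$ and $c'+(1,-2)$. The only orthogonal pair among $(2,1)$, $(1,-2)$, $(-2,1)$ is formed by the first two vectors. So the map $\sigma$ belonging to $c'$ takes this pair to $\{(-2,-1),(1,-2)\}$, which forces $\sigma=\rho^{-1}$. Hence
\[
x'=c'+(1,2)=x+(5,2)
\]
is surrounded. It has the knight $x'+(-1,-2)$, so its knights are again $x'+\rho^i(2,-1)$.

The same argument applies to the other three knights of $x$. By induction, every element of $x+\Lambda$ is a surrounded codeword with its knights in these positions, where $\Lambda$ is the lattice of Example~\ref{excode}. Thus $x+C^*\subseteq C$. Both sets are doubly periodic and have density $5/29$, so they are equal.
\end{proof}

\end{document}
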